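\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cQ}{\overline{Q}}

\begin{document}

\title{Quasi-continuity of exit times under nonlinear expectation:\\ a proof by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Let $\mathcal{P}$ be a weakly compact family of probability measures on the path space, and let $Y$ be a quasi-continuous $d$-dimensional process which is a semimartingale under each of them. G. Liu proved that, under a local growth condition on $Y$, the truncated exit times of $Y$ from an open set with exterior balls are quasi-continuous. We give a short proof of his theorem under the same assumptions. Its probabilistic part consists of optional stopping and the inequality $E[\xi^{2}]\leq 2E[\xi^{+}]$ for a centered random variable with $|\xi|\leq1$. It uses no barrier function, It\^{o} formula or conditioning at the exit time. The same proof covers all $C^{1}$ domains and a larger class of drifts.

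\textbf{Key words:} Nonlinear expectation, Semimartingales, Exit times, Quasi-continuity, Optional stopping.

\textbf{AMS 2020 subject classifications:} 60G40, 60G44, 60G65

\section{Introduction}

Consider a weakly compact family $\mathcal{P}$ of laws on the space $\Omega$ of continuous paths, with no dominating measure assumed. It determines a nonlinear expectation $\hat{\mathbb{E}}=\sup_{P\in\mathcal{P}}E_{P}$ and a capacity $c=\sup_{P\in\mathcal{P}}P$. Let $Y$ be a continuous $\mathbb{R}^{d}$-valued process which is a semimartingale under every $P\in\mathcal{P}$, and put
\[
\tau_{D}:=\inf\{t\geq0:Y_{t}\notin D\},\ \ \ \text{for}\ D\subset\mathbb{R}^{d}.
\]
Much of the stochastic calculus under $\hat{\mathbb{E}}$ is restricted to quasi-continuous random variables, see Denis, Hu and Peng \cite{DHP} and Peng \cite{Peng}. In order to localize, one therefore wants to know that $\tau_{Q}\wedge t$ is quasi-continuous for a given open set $Q$.

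Song \cite{Song} proved this for half-lines and one-dimensional symmetric $G$-martingales with strictly increasing quadratic variation, by combining optional stopping with the order of the real line. Liu, Peng and Wang \cite{LPW} treated stochastic differential equations driven by $G$-Brownian motion. The general result, recalled as Theorem \ref{main} below, is due to Liu \cite[Theorem 3.3]{Liu}. The purpose of this paper is to simplify its proof.

The main difficulty is to show that $\tau_{Q}=\tau_{\cQ}$ almost surely under each $P$. When the domain is described by a smooth function, one can compose $Y$ with it and study a scalar process, as in Bayraktar, Song and Yang \cite[Section 3]{BSY} and Guillaume \cite[Section 5]{Gui}. In Liu's theorem there is only an exterior ball at each boundary point, and both the ball and the constants in the growth condition vary with the path. Liu first treats a fixed starting point on the boundary, by applying It\^{o}'s formula to the exponential barrier of Lions and Menaldi \cite{LM}. He then freezes the random data by regular conditional distributions at $\tau_{Q}$, which requires a proof that local martingales and their quadratic variations are preserved by this conditioning.

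We replace these three steps by one lemma. Let $N$ be a continuous local martingale starting from $0$, and measure its size by $R=(|N|^{2}+\tr\langle N\rangle)^{1/2}$. Lemma \ref{key} says that, if a unit vector $v$ carries at least a fraction $\lambda$ of the quadratic variation, then $N$ cannot begin to move while keeping $v\cdot N\leq\lambda R/5$. The margin $\lambda/5$ leaves room for an error in the direction. So it is enough to use the lemma for countably many deterministic pairs $(v,\lambda)$, and to choose the exterior ball afterwards, for one path at a time. The ball and the constants never enter an expectation, and no conditioning or measurable selection is needed.

The moment inequality behind the lemma is folklore. Estimates in the same spirit are known for uniformly elliptic martingales in discrete time, see Menshikov and Popov \cite[Lemma 2.1]{MP}. The passage from $\tau_{Q}=\tau_{\cQ}$ to quasi-continuity is the argument of Song \cite[Lemmas 3.4, 3.5 and Theorem 4.1]{Song}, also used in \cite{Liu}. We claim no novelty for that step, and include a condensed proof to keep the paper self-contained.

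Section 2 fixes the notation and lists the classical facts we use. Section 3 proves the theorem and then relaxes its assumptions. Section 4 gives an example and a counterexample for the relaxed assumptions.

\section{Upper capacity on the path space}

Give $\Omega:=C([0,\infty);\mathbb{R}^{k})$ the usual metric of locally uniform convergence. Let $B$ be the canonical process and $\mathcal{F}$ its natural filtration. Throughout, $\mathcal{P}$ is a weakly compact family of Borel probability measures on $\Omega$, and
\[
c(A):=\sup_{P\in\mathcal{P}}P(A),\ \ \ \text{for}\ A\in\mathcal{B}(\Omega).
\]
Clearly $c$ is countably subadditive. Sets of capacity zero are called polar, and ``q.s.'' means outside a polar set.

\begin{definition}
A random variable $X$ $($a process $Y$ resp.$)$ is quasi-continuous if there are open sets $G\subset\Omega$ of arbitrarily small capacity such that the restriction of $X$ to $G^{c}$ $($of $Y$ to $G^{c}\times[0,\infty)$ resp.$)$ is continuous.
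\end{definition}

A $\mathcal{P}$-semimartingale is an $\mathcal{F}$-adapted process which is a semimartingale under every $P\in\mathcal{P}$. Whenever $P$ is fixed, we work with the usual $P$-augmentation of $\mathcal{F}$. This preserves continuous local martingales and their quadratic variations, and the entrance times of continuous adapted processes into open or closed sets are stopping times.

We use the following textbook facts, see \cite{RY} for the first two and \cite{Bil} for the third.

\begin{description}
\item[\rm{(F1)}] If $N$ is a continuous $\mathbb{R}^{d}$-valued local martingale with $N_{0}=0$, its quadratic variation $\langle N\rangle$ is a continuous process of nonnegative definite matrices, and $NN^{T}-\langle N\rangle$ is a local martingale starting from $0$. For a stopping time $\tau$, the process $N-N_{\cdot\wedge\tau}$ is a local martingale with quadratic variation $\langle N\rangle-\langle N\rangle_{\cdot\wedge\tau}$.

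\item[\rm{(F2)}] (Optional stopping.) If $T$ is a bounded stopping time and $Z$ is a continuous local martingale with $Z_{0}=0$ which is uniformly bounded on $[0,T]$, then $E[Z_{T}]=0$.

\item[\rm{(F3)}] (Portmanteau theorem.) For closed $C\subset\Omega$, the map $P\mapsto P(C)$ is upper semi-continuous in the weak topology.
\end{description}

\section{Exit times for nonlinear semimartingales}

Let $Q\subset\mathbb{R}^{d}$ be open and let $Y$ be a continuous $d$-dimensional $\mathcal{P}$-semimartingale. Under $P\in\mathcal{P}$ we write $Y=M^{P}+A^{P}$, with $M^{P}$ a continuous local martingale and $A^{P}$ of finite variation. Note that $\tau_{Q}\leq\tau_{\cQ}$.

\subsection{The quasi-continuity theorem}

\begin{definition}
The set $Q$ satisfies the exterior ball condition if each $x\in\partial Q$ lies on the boundary of an open ball $U(z,r)$, with center $z$ and radius $r>0$, which does not meet $Q$.
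\end{definition}

The local growth condition of \cite{Liu} is the following.

\begin{description}
\item[$(H)$] For every $P\in\mathcal{P}$ and $P$-a.e. $\omega$ with $\tau_{Q}(\omega)<\infty$, there are a stopping time $\sigma^{\omega}$ and constants $\lambda^{\omega},\varepsilon^{\omega}>0$ with this property. If $\omega'$ agrees with $\omega$ on $[0,\tau_{Q}(\omega)]$, then $\sigma^{\omega}(\omega')>0$ and, along $\omega'$,
\[
\tr[d\langle M^{P}\rangle]>0,\qquad
d\langle M^{P}\rangle\geq\lambda^{\omega}\tr[d\langle M^{P}\rangle]I_{d\times d},\qquad
\varepsilon^{\omega}|dA^{P}|\leq\tr[d\langle M^{P}\rangle]
\]
on the time interval which starts at $\tau_{Q}(\omega)$ and has length $\sigma^{\omega}(\omega')\wedge(\tau_{\cQ}(\omega')-\tau_{Q}(\omega'))$.
\end{description}
The first inequality means that $\tr\langle M^{P}\rangle$ is strictly increasing, and the other two are inequalities between measures.

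\begin{theorem}[Liu \cite{Liu}]\label{main}
Assume that $Q$ satisfies the exterior ball condition, that $Y$ is quasi-continuous and that $(H)$ holds. Then for each $\delta>0$ there is an open set $O\subset\Omega$ with $c(O)\leq\delta$ such that, after restriction to $O^{c}$,
\begin{description}
\item[\rm{(i)}] $\tau_{Q}$ is lower semi-continuous and $\tau_{\cQ}$ is upper semi-continuous;
\item[\rm{(ii)}] $\tau_{Q}=\tau_{\cQ}$.
\end{description}
\end{theorem}

\begin{remark}\label{integrated}
\upshape We need only an integrated form of $(H)$. Given $P\in\mathcal{P}$, set
\begin{equation}\label{NV}
N_{t}:=M^{P}_{t}-M^{P}_{t\wedge\tau_{Q}},\qquad V_{t}:=A^{P}_{t}-A^{P}_{t\wedge\tau_{Q}},\qquad a_{t}:=\tr\langle N\rangle_{t}.
\end{equation}
Take $\omega'=\omega$ in $(H)$ and integrate from $\tau_{Q}$ to $t$. We find that, for $P$-a.e. $\omega\in\{\tau_{Q}<\tau_{\cQ}\}$, there are $\lambda,\varepsilon>0$, depending on $\omega$, such that
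\begin{equation}\label{H0}
a_{t}>0,\qquad\langle N\rangle_{t}\geq\lambda a_{t}I_{d\times d},\qquad|V_{t}|\leq a_{t}/\varepsilon
\end{equation}
for all $t>\tau_{Q}$ close enough to $\tau_{Q}$.
\end{remark}

The form of the theorem used for localization follows at once.

\begin{corollary}[\cite{Liu}]
Under the assumptions of Theorem \ref{main}, $\tau_{Q}\wedge X$ and $\tau_{\cQ}\wedge X$ are quasi-continuous for every quasi-continuous real random variable $X$, in particular for $X\equiv t$.
\end{corollary}

\begin{proof}
By (i) and (ii), both exit times restrict to the same continuous map $O^{c}\to[0,\infty]$. Add to $O$ an open set of small capacity off which $X$ is continuous.
\end{proof}

We turn to the proof of Theorem \ref{main}. The following lemma concerns a single probability measure, and is the only place where an expectation is computed.

\begin{lemma}\label{key}
Let $N$ be a continuous $\mathbb{R}^{d}$-valued local martingale with $N_{0}=0$, and put $a:=\tr\langle N\rangle$ and $R:=(|N|^{2}+a)^{1/2}$. For a unit vector $v$ and $\lambda>0$, define the stopping time
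\[
\theta_{v,\lambda}:=\inf\Big\{t\geq0:\ v^{T}\langle N\rangle_{t}v<\lambda a_{t}\ \ \text{or}\ \ v\cdot N_{t}>\frac{\lambda}{5}R_{t}\Big\}.
\]
Then, almost surely, $R_{t}=0$ for all finite $t\leq\theta_{v,\lambda}$.
\end{lemma}

\begin{proof}
Fix $n\in\mathbb{N}$. For $h>0$, let
\[
T:=n\wedge\theta_{v,\lambda}\wedge\inf\{t\geq0:R_{t}\geq h\},\qquad
\xi_{h}:=\frac{v\cdot N_{T}}{h},\qquad\eta_{h}:=\frac{R_{T}}{h}.
\]
All the processes involved are continuous and start from $0$, so
\[
|\xi_{h}|\leq\eta_{h}\leq1,\qquad v^{T}\langle N\rangle_{T}v\geq\lambda a_{T},\qquad\xi_{h}^{+}\leq\frac{\lambda}{5}\eta_{h}.
\]
The local martingales $|N|^{2}-a$, $(v\cdot N)^{2}-v^{T}\langle N\rangle v$ and $v\cdot N$ are bounded on $[0,T]$, and hence have mean zero at time $T$. Using these three identities in turn, we obtain
\begin{equation}\label{chain}
\frac{\lambda}{2}E[\eta_{h}^{2}]=\frac{\lambda E[a_{T}]}{h^{2}}\leq E[\xi_{h}^{2}]\leq E[|\xi_{h}|]=2E[\xi_{h}^{+}]\leq\frac{2\lambda}{5}E[\eta_{h}].
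\end{equation}
Let $\Gamma$ be the event that $R$ is not identically zero on $[0,n\wedge\theta_{v,\lambda}]$. At each point of $\Gamma$ we have $\eta_{h}=1$ for all small $h$, while $\eta_{h}=0$ outside $\Gamma$. Letting $h\downarrow0$ in (\ref{chain}), we get $\frac12P(\Gamma)\leq\frac25P(\Gamma)$ by bounded convergence. Thus $P(\Gamma)=0$, for every $n$.
\end{proof}

The equality of the two exit times can now be checked path by path.

\begin{proposition}\label{equal}
If $Q$ satisfies the exterior ball condition and $(H)$ holds, then $\tau_{Q}=\tau_{\cQ}$ q.s.
\end{proposition}

\begin{proof}
Fix $P\in\mathcal{P}$ and a countable dense subset $S$ of the unit sphere. Let $N,V,a$ be as in (\ref{NV}). Outside one $P$-null set, the conclusion of Remark \ref{integrated} holds, and so does that of Lemma \ref{key} for all $v\in S$ and all rational $\lambda>0$. Suppose that $\tau_{Q}<\tau_{\cQ}$ at some $\omega$ outside this set, and fix this $\omega$. By decreasing $\lambda$ in (\ref{H0}), we may take it rational.

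The point $x:=Y_{\tau_{Q}}$ belongs to $\cQ\setminus Q=\partial Q$. Let $U(z,r)$ be an exterior ball at $x$, and let $e$ be the unit vector $(z-x)/r$. Being open, the ball does not meet $\cQ$. Expanding $|y-z|^{2}\geq r^{2}$ therefore gives
\[
e\cdot(y-x)\leq\frac{|y-x|^{2}}{2r},\ \ \ \text{for}\ y\in\cQ.
\]
For $t>\tau_{Q}$ close to $\tau_{Q}$ we have $Y_{t}\in\cQ$ and $Y_{t}-x=N_{t}+V_{t}$, where $|N_{t}|\leq R_{t}$ and $|V_{t}|\leq R_{t}^{2}/\varepsilon$. Since $0<R_{t}\to0$ as $t\downarrow\tau_{Q}$, it follows that
\begin{equation}\label{flat}
e\cdot N_{t}\leq\frac{|N_{t}+V_{t}|^{2}}{2r}+|V_{t}|=o(R_{t}),\ \ \ \text{as}\ t\downarrow\tau_{Q}.
\end{equation}

Choose $v\in S$ with $|v-e|<\lambda/5$. As $v\cdot N_{t}\leq|v-e|R_{t}+e\cdot N_{t}$, (\ref{H0}) and (\ref{flat}) yield a time $t_{0}>\tau_{Q}$ such that $a_{t_{0}}>0$ and
\[
v^{T}\langle N\rangle_{t}v\geq\lambda a_{t},\qquad v\cdot N_{t}\leq\frac{\lambda}{5}R_{t},\ \ \ \text{for}\ \tau_{Q}<t\leq t_{0}.
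\]
These inequalities also hold for $t\leq\tau_{Q}$, where all their terms vanish. Hence $\theta_{v,\lambda}\geq t_{0}$, and Lemma \ref{key} gives $R_{t_{0}}=0$. This contradicts $a_{t_{0}}>0$.
\end{proof}

It remains to cover the exceptional set by a small open set. Here we follow \cite{Song,Liu}.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Choose an open set $G$ with $c(G)\leq\delta/2$ such that $Y$ is continuous on $G^{c}\times[0,\infty)$. For each $t\geq0$, the sets
\begin{align*}
K_{t}&:=G^{c}\cap\{\tau_{Q}\leq t\}=\{\omega\in G^{c}:Y_{s}(\omega)\notin Q\ \text{for some}\ s\in[0,t]\},\\
L_{t}&:=G^{c}\cap\{\tau_{\cQ}\geq t\}=\{\omega\in G^{c}:Y_{s}(\omega)\in\cQ\ \text{for all}\ s\in[0,t)\}
\end{align*}
are closed: the first is the projection of a closed set along the compact factor $[0,t]$, and the second is an intersection of closed sets. This proves (i) on $G^{c}$.

The set $G^{c}\cap\{\tau_{Q}<\tau_{\cQ}\}$ is the union of the closed sets $K_{s}\cap L_{t}$ over rational $0\leq s<t$, and these are polar by Proposition \ref{equal}. Every closed polar set $C$ has an open neighborhood of capacity at most any given $\gamma>0$. Indeed, the sets
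\[
\{P\in\mathcal{P}:P(\dist(\cdot,C)\leq1/n)\geq\gamma\},\ \ \ n\geq1,
\]
are compact by (F3), and they decrease to the empty set because $C$ is closed and polar. So one of them is empty, and the corresponding neighborhood $\{\dist(\cdot,C)<1/n\}$ will do.

Enumerate the sets $K_{s}\cap L_{t}$ and cover the $j$-th one by an open set $O_{j}$ with $c(O_{j})\leq2^{-j-1}\delta$. Then $O:=G\cup\bigcup_{j\geq1}O_{j}$ is open, $c(O)\leq\delta$, and both (i) and (ii) hold on $O^{c}$.
\end{proof}

\subsection{Relaxation of the assumptions}

The exterior ball and the bound on the drift served only to obtain $e\cdot N_{t}\leq o(R_{t})$ in (\ref{flat}). Less is needed for that.

\begin{theorem}\label{general}
The conclusion of Theorem \ref{main} holds if $Y$ is quasi-continuous and the following two conditions are satisfied.
\begin{description}
\item[\rm{(a)}] For each $x\in\partial Q$ there is a unit vector $e$ such that $(e\cdot(y-x))^{+}=o(|y-x|)$ as $y\to x$ in $\cQ$.
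\item[\rm{(b)}] For every $P\in\mathcal{P}$ and $P$-a.e. $\omega\in\{\tau_{Q}<\tau_{\cQ}\}$, there is $\lambda>0$ such that the first two inequalities in $(\ref{H0})$ hold for all $t>\tau_{Q}$ close to $\tau_{Q}$, and $|V_{t}|=o(a_{t}^{1/2})$ as $t\downarrow\tau_{Q}$.
\end{description}
\end{theorem}

\begin{proof}
In the proof of Proposition \ref{equal}, use (b) in place of Remark \ref{integrated} and take $e$ from (a). Then $|V_{t}|=o(R_{t})$ and $|Y_{t}-x|=O(R_{t})$, so that
\[
e\cdot N_{t}\leq(e\cdot(Y_{t}-x))^{+}+|V_{t}|=o(R_{t}).
\]
This replaces (\ref{flat}), and the rest of the argument is unchanged.
\end{proof}

\section{An example and a counterexample}

Condition (a) holds for every $C^{1}$ domain, with $e$ the outward normal. Such a domain need not have exterior balls.

\begin{example}
\upshape Let $Y=B$ be a two-dimensional $G$-Brownian motion such that $\underline{\sigma}^{2}I_{2\times2}\leq d\langle B\rangle_{t}/dt\leq\overline{\sigma}^{2}I_{2\times2}$ with $\underline{\sigma}>0$. Then (b) holds with $V=0$ and $\lambda=\underline{\sigma}^{2}/(2\overline{\sigma}^{2})$. Take the $C^{1}$ domain
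\[
Q=\{y\in\mathbb{R}^{2}:y_{2}<1+|y_{1}|^{3/2}\}.
\]
An exterior ball at $(0,1)$ would have a horizontal tangent there. Its lower arc would be of the form $y_{2}=1+O(y_{1}^{2})$ and would enter $Q$, so no such ball exists. Nevertheless $\tau_{Q}\wedge t$ is quasi-continuous by Theorem \ref{general}.
\end{example}

Counterexamples with degenerate quadratic variation can be found in \cite[Section 5]{Liu}. The next one concerns the drift, and shows that the exponent $1/2$ in (b) cannot be lowered.

\begin{example}
\upshape Let $k=d=1$, let $\mathcal{P}$ consist of the Wiener measure alone, and take $Y=|B|$ and $Q=(0,\infty)$. Almost surely $\tau_{Q}=0$ and $\tau_{\cQ}=\infty$, so assertion (ii) of Theorem \ref{main} fails for every $\delta<1$. By Tanaka's formula and Skorokhod's lemma (see \cite[Chapter VI]{RY}), $N$ is a Brownian motion and $V_{t}=\max_{s\leq t}(-N_{s})$. Thus $a_{t}=t$, and the first two inequalities in (\ref{H0}) hold with $\lambda=1$. Moreover, the H\"{o}lder continuity of Brownian paths gives $|V_{t}|=o(a_{t}^{\alpha})$ as $t\downarrow0$, for every $\alpha<1/2$.
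\end{example}

\end{document}
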